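\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Eventual positivity and the size of the domain\\ for higher order parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\repart}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf 1}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
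\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
  We prove that a uniformly elliptic operator of order four, or of any
  order divisible by four, on a uniformly Lipschitz domain can generate
  an eventually positive semigroup only if the domain is bounded. The
  coefficients are bounded and measurable, and the leading ones need to
  be continuous at a single point. Neither symmetry nor any spectral
  property is assumed, and the time at which a solution becomes positive
  may depend on its initial value. For self-adjoint operators with
  uniformly continuous leading coefficients we show that the time to
  positivity grows at least linearly with the diameter, and that this
  rate is sharp. On a complete manifold with Ricci curvature bounded
  below, the biharmonic heat semigroup turns out to be eventually
  positive if and only if the manifold is compact. For the remaining
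  orders we exclude eventual positivity on $\bbR^d$ for three classes of
  operators, among them all polyharmonic operators with a bounded
  potential.
\end{abstract}

{\footnotesize\noindent\textbf{Mathematics Subject Classification (2020):}
47D06, 47B65, 35K25, 35B09, 58J35\par\noindent
\textbf{Keywords:} Eventually positive semigroup; higher order parabolic
equation; unbounded domain; measurable coefficients; time to positivity;
Harnack inequality\par}

\section{Introduction}

An elliptic operator of order greater than two does not generate a
positive semigroup \cite{ABR}, and solutions with compactly supported
data must be expected to change sign at once \cite{Bernis}. Positivity
may however return for large times. Daners, Gl\"uck and Kennedy
\cite{DGK1,DGK2} built a Perron--Frobenius theory for this phenomenon.
Their main examples include the clamped bi-Laplacian on domains close to
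a ball and the square of the Dirichlet Laplacian; see \cite{DG,DKP} for
later results on fourth order operators.

The characterisations in \cite{DGK2} presuppose that the peripheral
spectrum consists of finitely many poles of the resolvent, and
\cite[Section~10]{DGK2} raises the question whether such assumptions can
be weakened. For differential operators this is above all a question
about unbounded domains; compare \cite[Section~5]{Glueck}. The known
results there concern model problems. For constant coefficients on
$\bbR^d$ the kernel changes sign at every time by Marcinkiewicz's theorem
\cite{Marc}. For polyharmonic equations on $\bbR^d$, and for the
biharmonic equation on certain cylinders, solutions do become positive on
each compact set \cite{GG,FF,DGM}.

The model problems say little about general operators, because the
large-time behaviour is governed by the lower order terms. These can make
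the solutions asymptotically Gaussian, or create an isolated leading
eigenvalue with a strictly positive eigenfunction. A failure of
positivity is then confined to the far tails of the solution. For
measurable coefficients no asymptotic formula for these tails is
available, and in high dimensions there need not even be a bounded kernel
\cite{Davies97}.

Our aim is to show that, for fourth order equations, no choice of bounded
lower order terms restores positivity. We call $(e^{-tL})_{t\ge0}$
\emph{individually eventually positive} if for each $0\le f\in
L^2(\Omega)$ there is a $t_0$ such that $e^{-tL}f\ge0$ for all $t\ge
t_0$, and \emph{uniformly eventually positive} if $t_0$ does not depend
on $f$. The first property is strictly weaker, even for self-adjoint
semigroups \cite{Dobrick}. In the following theorems
\[
  L=\sum_{|\alpha|,|\beta|\le m}(-1)^{|\alpha|}\partial^\alpha
  (a_{\alpha\beta}\partial^\beta)
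\]
is a uniformly elliptic operator of order $2m\ge4$ with real, bounded and
measurable coefficients. The boundary conditions may for instance be
clamped, hinged, free or mixed; Section~\ref{sec:notation} gives the
precise setting.

\begin{theorem}\label{thm:A}
  Let $m$ be even, let $\Omega\subseteq\bbR^d$ be a uniformly Lipschitz
  domain, and suppose that there is a point of $\Omega$ at which the
  leading coefficients of $L$ are continuous. If $(e^{-tL})_{t\ge0}$ is
  individually eventually positive, then $\Omega$ is bounded.
\end{theorem}

In particular, eventual positivity forces $L$ to have compact resolvent.
So for these operators the assumption of \cite{DGK2} on the peripheral
spectrum cannot be weakened in any useful way: it is a consequence of
eventual positivity. Our second result is quantitative and also gives
information on bounded domains.

\begin{theorem}\label{thm:B}
  Let $m$ be even, let $\Omega$ be uniformly Lipschitz and let $L$ be
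  self-adjoint with uniformly continuous leading coefficients.
  \begin{enumerate}[\upshape (i)]
  \item If $e^{-tL}\ge0$ for all $t\ge t_0$, then $\diam\Omega\le
    C(1+t_0)$. The constant depends only on $d$, $m$, the bounds and
    ellipticity constants of the coefficients, the modulus of continuity
    of the leading ones, and the Lipschitz character of $\Omega$.
  \item Let $\Omega=\bbR^d$ and let $0\ne f\in L^2(\bbR^d)$ be real with
    compact support. Then there is a $K$ such that, for every $t\ge1$,
    the solution $e^{-sL}f(x)$ takes negative values in the region
    $t\le s\le Kt$, $|x|\le Kt$.
  \end{enumerate}
\end{theorem}

Thus positivity spreads at most with finite speed. The linear rate is
optimal by Example~\ref{ex:sharp}. The parity of $m$ is essential in the
proofs of both theorems. For odd $m$ we do not have a result of the same
generality, but other arguments give the following.

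\begin{theorem}\label{thm:C}
  Let $\Omega=\bbR^d$, let $m\ge2$ be arbitrary, and let $L_0$ denote an
  operator as above with constant coefficients. In each of the following
  cases $(e^{-tL})_{t\ge0}$ is not individually eventually positive.
  \begin{enumerate}[\upshape (a)]
  \item $L$ has no lower order terms, and $\repart\langle
    Lu,u\rangle\ge\nu\|\nabla^mu\|^2$ on $D(L)$ for some $\nu>0$.
  \item $L=L_0+\sum_{|\alpha|<m}b_\alpha\partial^\alpha$ with
    $b_\alpha\in L^\infty(\bbR^d;\bbR)$.
  \item $L=L_0+\tau L_1$, where $L_1$ is any expression as above having
    only terms with $|\alpha|+|\beta|<2m$, and $\tau\in\bbR$ lies outside
    a polar set which depends on $L_0$ and $L_1$.
  \end{enumerate}
\end{theorem}

Recall that polar sets have Hausdorff dimension zero.

Theorem~\ref{thm:A} comes from two facts which contradict each other on
an unbounded domain. In Section~\ref{sec:super} we show that a positive
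supersolution of an eventually positive semigroup decays at most
exponentially. In Section~\ref{sec:sources} we show that for even $m$
there are $\lambda>0$ and a non-zero $f\ge0$ such that
$(\lambda+L)^{-1}f$ has compact support. Eventual positivity turns this
function into a supersolution which decays faster than every exponential.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
Section~\ref{sec:main} and Theorem~\ref{thm:C} in Section~\ref{sec:all}.
Section~\ref{sec:appl} contains applications, including the result on
manifolds, and Section~\ref{sec:open} lists what remains open.

\section{Notation and preliminaries}\label{sec:notation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and
inner product of $L^2$, $|S|$ for the measure of a set $S$, and $\one_S$
both for its indicator function and for the corresponding multiplication
operator. For a ball $B=B(x,\rho)$ we put $2B=B(x,2\rho)$, and
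$B_r=B(0,r)$. The letters $c$ and $C$ denote positive constants which may
change from line to line.

\paragraph{Domains}
Throughout, $\Omega\subseteq\bbR^d$ is open and connected. It is
\emph{uniformly Lipschitz}, with character $(r_0,N)$, if for each
$z\in\partial\Omega$ it coincides in $B(z,r_0)$ with a rotated copy of
the open epigraph of an $N$-Lipschitz function. This includes
$\Omega=\bbR^d$. If $\Omega$ is uniformly Lipschitz, then $\delta(x,y)$
denotes the infimum of the lengths of paths from $x$ to $y$ in $\Omega$.
For all other domains we put $\delta(x,y)=|x-y|$.

\begin{definition}
  A \emph{$(\rho,\kappa)$-tube of length $\ell$} is a $1$-Lipschitz curve
  $\gamma\colon[0,\ell]\to\Omega$ such that
  $B(\gamma(s),2\rho)\subseteq\Omega$ and
  $\delta(\gamma(0),\gamma(s))\ge\kappa s-1/\kappa$ for all
  $s\in[0,\ell]$.
\end{definition}

\begin{lemma}\label{lem:tubes}
  Let $\Omega$ be uniformly Lipschitz. There are $\eps_0,C,\rho,\kappa>0$,
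  depending only on its character, with the following properties.
  \begin{enumerate}[\upshape (i)]
  \item $\delta(x,y)\le C|x-y|$ whenever $|x-y|\le\eps_0$.
  \item For each $x\in\Omega$ there is an $x^*\in\Omega$ at which, for
    every $y\in\Omega$, a $(\rho,\kappa)$-tube of length $\delta(x,y)$
    starts.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\eps_0$ be a small multiple of $r_0$ and
  $d(x)=\dist(x,\partial\Omega)$. Points $x,y\in\Omega$ with
  $|x-y|\le\eps_0$ are joined by a path of length at most $C|x-y|$ on
  which $d\ge C^{-1}\min\{d(x),d(y)\}$, where $C\ge1$. If
  $d(x)\ge2\eps_0$ we take the segment. Otherwise we work in an epigraph,
  raise both points by $(N+1)|x-y|$ and join the raised points by a
  segment. This proves (i). Raising $x$ if necessary, we also find $x^*$
  with $\delta(x,x^*)\le\eps_0/3$ and $d(x^*)\ge c\eps_0$.

  For (ii) take a path from $x$ to $y$ of length at most
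  $\delta(x,y)+1$. Mark points $x=p_0,\dots,p_J=y$ on it at arc length
  intervals $\eps_0/3$, the last one possibly shorter. Then
  $\delta(x,p_j)\ge(j-1)\eps_0/3-1$ and $|p_j^*-p_{j+1}^*|\le\eps_0$.
  Join consecutive points $p_j^*$ as above and run through each piece in
  time $C\eps_0$. This gives a tube of length at least $\delta(x,y)$,
  which we shorten.
\end{proof}

\paragraph{Operators and semigroups}
Let $m\ge2$ and let $V$ be a closed subspace of $H^m(\Omega)$ containing
$H^m_0(\Omega)$. We assume that $V$ is stable under complex conjugation
and under multiplication by functions in $C_b^\infty(\bbR^d)$, and that
either $V=H^m_0(\Omega)$ or $\Omega$ is uniformly Lipschitz. Extension to
$\bbR^d$ then yields
\begin{equation}\label{eq:interp}
  \|u\|_{H^j}\le C\|u\|_{H^m}^{j/m}\|u\|^{1-j/m}
  \qquad(u\in V,\ 0\le j\le m).
\end{equation}
The operator $L$ on $L^2(\Omega)$ is the one associated with the form
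\begin{equation}\label{eq:form}
  \fa(u,v)=\sum_{|\alpha|,|\beta|\le m}\int_\Omega
  a_{\alpha\beta}\,\partial^\beta u\,\partial^\alpha\bar v\,dx
  \qquad(u,v\in V).
\end{equation}
The $a_{\alpha\beta}$ are real, measurable and bounded by $M$; those with
$|\alpha|=|\beta|=m$ are the \emph{leading coefficients}. Uniform
ellipticity means G\aa rding's inequality
$\repart\fa(u,u)\ge\nu\|u\|_{H^m}^2-C\|u\|^2$ with $\nu>0$. It implies
that, for some $\nu_0=\nu_0(\nu,d,m)>0$ and almost every $x$,
\begin{equation}\label{eq:symbol}
  \sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}(x)\xi^{\alpha+\beta}
  \ge\nu_0|\xi|^{2m}\qquad(\xi\in\bbR^d).
\end{equation}
Adding a constant to $L$ does not affect any positivity property. Except
in Section~\ref{sec:all} we therefore assume that
$\repart\fa(u,u)\ge\nu\|u\|^2_{H^m}$. The semigroup $T(t)=e^{-tL}$ is
then real, and it is holomorphic and contractive on a sector around
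$(0,\infty)$; see \cite{Ouhabaz}. In particular each $T(t)$ is injective.

The next estimate is obtained by Davies' method \cite{Davies95}. It is
the only place where we use that $V$ is stable under multiplication.

\begin{lemma}\label{lem:DG}
  For all measurable $E,F\subseteq\Omega$, $t\ge0$ and $k\ge1$ we have
  \[
    \|\one_ET(t)\one_F\|\le C\exp\bigl(Ck^{2m}t-k\,\delta(E,F)\bigr).
  \]
\end{lemma}
\begin{proof}
  Let $h(x)=\min\{\delta(x,F),\delta(E,F)\}$. By dilating a periodic
  partition of unity we obtain one, $(\chi_j)$, whose supports have
  diameter at most $\eps_0/k$, where $\eps_0=1$ if $\delta$ is Euclidean.
  Put $\phi=k\sum_jh(y_j)\chi_j$ with $y_j\in\Omega\cap\supp\chi_j$,
  omitting the $j$ for which this set is empty. Then $\phi\in
  C_b^\infty(\bbR^d)$. On $\Omega$ we have $|\phi-kh|\le C$ and
  $|\partial^\alpha\phi|\le Ck^{|\alpha|}$ for $1\le|\alpha|\le m$. By
  \eqref{eq:interp} and Young's inequality,
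  \[
    \repart\fa(e^{-\phi}u,e^{\phi}u)\ge\nu\|u\|_{H^m}^2
    -C\sum_{\substack{i,j\le m\\ i+j<2m}}k^{2m-i-j}\|u\|_{H^i}\|u\|_{H^j}
    \ge-Ck^{2m}\|u\|^2 .
  \]
  Hence $\|e^\phi T(t)e^{-\phi}\|\le e^{Ck^{2m}t}$, which gives the claim.
\end{proof}

\section{Supersolutions of eventually positive semigroups}\label{sec:super}

In this section $m\ge2$ is arbitrary and the coefficients are merely
measurable.

\begin{theorem}\label{thm:super}
  Let $(T(t))_{t\ge0}$ be individually eventually positive. Let $0\le
  w\in L^2(\Omega)$ be non-zero and suppose that $T(t)w\le e^{\lambda
    t}w$ for some $\lambda\in\bbR$ and all $t\ge0$. Then for all
  $\rho>0$ and $x_0\in\Omega$ there is a $C$ such that
  \[
    \|w\|_{L^2(B(\gamma(\ell),\rho))}\ge e^{-C(1+\ell)}
  \]
  for every $(\rho,\kappa)$-tube $\gamma$ of length $\ell$ starting at
  $x_0$.
\end{theorem}

We have no pointwise lower bound for a kernel at our disposal. Its place
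is taken by the next lemma, which says that the semigroup transports a
definite amount across every partition of a ball. It can be read as a
quantitative version of the form criterion for invariant ideals in
\cite[Chapter~2]{Ouhabaz}.

For a ball $B$ of radius $\rho$ with $2B\subseteq\Omega$, fix $\eta\in
C_c^\infty(2B)$ with $0\le\eta\le1$, $\eta=1$ on $B$ and
$\fa(\eta,\eta)\le C|B|$, where $C$ does not depend on the centre of $B$.

\begin{lemma}\label{lem:flux}
  Let $\rho>0$, $t_0>0$ and $0<\theta<1/2$. There is a $c>0$ such that
  \[
    \max_{t_0\le t\le t_0+1}
    \bigl|\langle T(t)(\eta\one_S),\eta\one_{\Omega\setminus S}\rangle\bigr|
    \ge c|B|
  \]
  for every ball $B$ as above and every measurable $S\subseteq\Omega$
  with $|B\cap S|\ge\theta|B|$ and $|B\setminus S|\ge\theta|B|$.
\end{lemma}
\begin{proof}
  Put $g=\eta\one_S$ and $g'=\eta-g$. For $0<s\le1$ let $z=(I+sL)^{-1}g$
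  and define $Y\ge0$ by
  \[
    Y^2=\langle g-z,g\rangle=\|g-z\|^2+s\,\fa(z,z).
  \]
  Since $gg'=0$ and $\langle g-z,\eta\rangle=s\,\fa(z,\eta)$, we have
  \begin{equation}\label{eq:flux}
    \langle z,g'\rangle=\langle z-g,\eta-g\rangle
    =Y^2-s\,\fa(z,\eta)\ge Y^2-Cs^{1/2}|B|^{1/2}Y .
  \end{equation}

  We claim that $Y^2\ge cs^{1/2}|B|$. This is clear if
  $\|g-z\|^2>\theta|B|/18$. Otherwise the set
  $Z=B\cap\{|g-z|\ge1/3\}$ satisfies $|Z|\le9\|g-z\|^2\le\theta|B|/2$.
  The function $\zeta=\min\{\max\{z,1/3\},2/3\}$ equals $2/3$ on $(B\cap
  S)\setminus Z$ and $1/3$ on $B\setminus(S\cup Z)$, and both sets have
  measure at least $\theta|B|/2$. Moreover $\nabla\zeta=0$ almost
  everywhere on $B\setminus Z$. If $\zeta_B$ is the mean of $\zeta$ over
  $B$, then the $L^1$-Poincar\'e inequality gives
  \[
    \frac{\theta|B|}6\le\int_B|\zeta-\zeta_B|\le C\int_Z|\nabla z|
    \le3C\|g-z\|\,\|\nabla z\|\le Cs^{-1/2}Y^2 ,
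  \]
  as claimed. By \eqref{eq:flux} we can now fix a small $s$, independent
  of $B$ and $S$, such that
  \begin{equation}\label{eq:flux2}
    \frac1s\int_0^\infty e^{-t/s}F(t)\,dt\ge c,
    \qquad\text{where }F(t)=|B|^{-1}\langle T(t)g,g'\rangle .
  \end{equation}
  The functions $F$ are holomorphic and uniformly bounded on a fixed
  sector. If a sequence of them tended to zero on $[t_0,t_0+1]$, it would
  tend to zero on $(0,\infty)$ by Vitali's theorem. By dominated
  convergence this contradicts \eqref{eq:flux2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
  We first obtain a uniform estimate on the principal ideal generated by
  $w$. This device is taken from Arnold \cite[Section~2]{Arnold}, who
  builds on work of Arora and Gl\"uck. Let $E_w$ be the Banach space of
  real $g$ for which $\|g\|_w=\inf\{c\colon|g|\le cw\}$ is finite. For
  $g\in E_w$ the orbits of $\|g\|_ww\pm g$ are eventually positive, so
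  $|T(t)g|\le\|g\|_we^{\lambda t}w$ for large $t$. The closed, convex and
  symmetric sets
  \[
    \{g\in E_w\colon|T(t)g|\le ne^{\lambda t}w\text{ for all }t\ge n\}
    \qquad(n\in\bbN)
  \]
  therefore cover $E_w$. By Baire's theorem one of them is a
  neighbourhood of zero. Hence there are $t_0$ and $C$ with
  \begin{equation}\label{eq:ideal}
    |T(t)g|\le C\|g\|_w\,w\qquad(g\in E_w,\ t_0\le t\le t_0+1).
  \end{equation}

  For a ball $B$ with $2B\subseteq\Omega$ and $0<\theta<1$ let
  $q_B(\theta)$ be the least $\tau\ge0$ with
  $|B\cap\{w>\tau\}|\le\theta|B|$. Let $\theta<1/2$ and
  $q_B(1-\theta)<\tau<q_B(\theta)$. Then Lemma~\ref{lem:flux} applies to
  $S=\{w>\tau\}$, and $\|\eta\one_S\|_w\le1/\tau$. With \eqref{eq:ideal}
  we get
  \[
    c|B|\le\frac1\tau\int_{2B\cap\{w\le\tau\}}w\,dx .
  \]
  We integrate this with respect to $d\tau/\tau$. As
  $w\int_w^\infty\tau^{-2}\,d\tau=1$ wherever $w>0$, the right-hand side
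  contributes at most $|2B|$. Consequently
  \begin{equation}\label{eq:harnack}
    q_B(\theta)\le C\,q_B(1-\theta),
  \end{equation}
  where $C$ depends on $\theta$ and the radius of $B$, but not on its
  centre.

  Letting $\theta\downarrow0$ in \eqref{eq:harnack} shows that on each
  such ball either $w=0$ or $w>0$ almost everywhere. Since $\Omega$ is
  connected, $w>0$ almost everywhere.

  Now let $B,B'$ be two such balls of radius $\rho$ whose centres are at
  most $\rho$ apart. Their intersection contains a ball of radius
  $\rho/2$, so $|B\cap B'|\ge\theta|B|+\theta|B'|$ for
  $\theta=2^{-d-1}$. If $\tau<q_B(1-\theta)$, then
  $|B\cap\{w\le\tau\}|<\theta|B|$ and hence
  $|B'\cap\{w>\tau\}|>\theta|B'|$. Thus
  \[
    q_{B'}(\theta)\ge q_B(1-\theta)\ge C^{-1}q_B(\theta).
  \]
  We iterate this $\lceil\ell/\rho\rceil$ times along $\gamma$, starting
  from $q_{B(x_0,\rho)}(\theta)>0$. The theorem follows because
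  $\|w\|_{L^2(B)}\ge q_B(\theta)(\theta|B|)^{1/2}$.
\end{proof}

\section{Positive sources which do not radiate}\label{sec:sources}

Throughout this section $m$ is even. Our goal is the following theorem.

\begin{theorem}\label{thm:source}
  Suppose that the leading coefficients are continuous at
  $x_0\in\Omega$. Then there are $\lambda>0$ and a non-zero function
  $0\le f\in L^2(\Omega)$ such that $(\lambda+L)^{-1}f$ has compact
  support in $\Omega$.
\end{theorem}

This is false for $L=(-\Delta)^m$ with odd $m$, as one sees by testing
with the positive solution $\exp(\lambda^{1/2m}x_1)$ of $(\lambda+L)v=0$.

The proof rests on a local estimate. We call a form $\fb$ of type
\eqref{eq:form} on $B_4$, with real coefficients $b_{\alpha\beta}$,
\emph{$\eps$-flat} if $|b_{\alpha\beta}-c_{\alpha\beta}|\le\eps$ for all
$\alpha,\beta$. Here the $c_{\alpha\beta}$ are real constants which are
bounded by $M$, vanish unless $|\alpha|=|\beta|=m$, and satisfy
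\[
  P(\xi):=\sum c_{\alpha\beta}\xi^{\alpha+\beta}\ge\nu_0|\xi|^{2m}.
\]
If $r\le1$ and $B(x_0,4r)\subseteq\Omega$, then rescaling this ball to
$B_4$ turns $\fa$ into the form with coefficients
$r^{2m-|\alpha|-|\beta|}a_{\alpha\beta}(x_0+r\,\cdot)$. By
\eqref{eq:symbol} it is $\eps$-flat provided that $Mr\le\eps$ and the
leading coefficients oscillate by at most $\eps$ on $B(x_0,4r)$.

\begin{proposition}\label{prop:doubling}
  Given $\Lambda\ge1$, there are $\eps_1>0$ and $C$, depending only on
  $\Lambda,d,m,M,\nu_0$, with the following property. Let $\fb$ be
  $\eps_1$-flat, let $|\mu|\le\Lambda$, and let $v\in H^m(B_4)$ and $g\in
  L^2(B_4)$ be real. Suppose that one of the following conditions holds,
  where $\chi$ runs through the compactly supported real functions in
  $H^m(B_4)$:
  \begin{enumerate}[\upshape (a)]
  \item $\fb(v,\chi)=\langle\mu v+g,\chi\rangle$ for all $\chi$;
  \item $v\ge0$, and $\fb(v,\chi)\le\langle\mu v+g,\chi\rangle$ for all
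    $\chi\ge0$.
  \end{enumerate}
  Then
  $\|v\|_{H^m(B_2)}\le C\bigl(\|v\|_{L^1(B_1)}+\|v^-\|_{L^1(B_4)}
  +\|g\|_{L^2(B_4)}\bigr)$.
\end{proposition}

Integral estimates of this kind go back to Pletneva, Eidel'man and
Kondrat'ev \cite{PEK,KE}. They treat equations of the form
$\sum\partial^\alpha(a_\alpha v)=g$, in which all derivatives can be moved
onto a test function. For \eqref{eq:form} this is impossible, and we have
to absorb an error term. We use the following test functions.

\begin{lemma}\label{lem:test}
  Let $R>1$ and $\Lambda\ge0$. For sufficiently large $N>2m$, depending
  only on $R,\Lambda,d,m,M,\nu_0$, the function $\psi=(R^2-|x|^2)_+^N$
  satisfies $P(\partial)\psi\ge\Lambda\psi$ outside $B_1$. If $R<4$ and
  $\fb$ is $\eps$-flat, then for all real $v\in H^m(B_4)$
  \begin{equation}\label{eq:test}
    \Bigl|\fb(v,\psi)-\int vP(\partial)\psi\,dx\Bigr|
    \le C\eps\|v\|_{H^m(B_R)}.
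  \end{equation}
\end{lemma}
\begin{proof}
  We have
  \[
    P(\partial)\psi=\sum_{j=1}^{2m}N(N-1)\cdots(N-j+1)\,
    (R^2-|x|^2)_+^{N-j}\,p_j(x)
  \]
  with polynomials $p_j$ which do not depend on $N$, and
  $p_{2m}(x)=P(2x)\ge\nu_0$ for $|x|\ge1$. For large $N$ the last term
  dominates the others and $\Lambda\psi$. Integration by parts shows that
  the form with coefficients $c_{\alpha\beta}$ has the value $(-1)^m\int
  vP(\partial)\psi$ at $(v,\psi)$. As $m$ is even, \eqref{eq:test}
  follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:doubling}]
  Let $\fb$ be $\eps$-flat with $\eps$ small; the constants below do not
  depend on $\eps$. Put $E=\|v^-\|_{L^1(B_4)}+\|g\|_{L^2(B_4)}$.

  \emph{Step 1.} We prove the Caccioppoli inequality
  \begin{equation}\label{eq:cacc}
    \|v\|_{H^m(B_3)}\le C\bigl(\|v\|_{L^1(B_4)}+\|g\|_{L^2(B_4)}\bigr).
  \end{equation}
  Put $\Phi(s)=\|v\|_{H^m(B_s)}$. For $3\le s<s'\le4$ let $\zeta\in
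  C_c^\infty(B_{s'})$ be a standard cut-off function with $\zeta=1$ on
  $B_s$. For small $\eps$, Plancherel's theorem and Poincar\'e's
  inequality give $\|\zeta v\|_{H^m}^2\le C\fb(\zeta v,\zeta v)$. In both
  cases (a) and (b) we have $\fb(v,\zeta^2v)\le\langle\mu
  v+g,\zeta^2v\rangle$. Every term of $\fb(\zeta v,\zeta
  v)-\fb(v,\zeta^2v)$ contains a derivative of $\zeta$, so
  \[
    \Phi(s)^2\le C(s'-s)^{-2m}\Phi(s')\|v\|_{H^{m-1}(B_{s'})}
    +C\|g\|^2_{L^2(B_4)} .
  \]
  The Gagliardo--Nirenberg inequality gives
  $\|v\|_{H^{m-1}(B_{s'})}\le
  C\Phi(s')^{1-\vartheta}\|v\|_{L^1(B_4)}^\vartheta$ for some
  $\vartheta\in(0,1)$. Hence, for some exponent $p$,
  \[
    \Phi(s)\le\tfrac12\Phi(s')+C(s'-s)^{-p}
    \bigl(\|v\|_{L^1(B_4)}+\|g\|_{L^2(B_4)}\bigr).
  \]
  The usual iteration \cite[Lemma~6.1]{Giusti} removes the first term on
  the right and yields \eqref{eq:cacc}.

  \emph{Step 2.} Take $\psi$ from Lemma~\ref{lem:test} for $R=3$ and the
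  constant $\Lambda+1$. The bounded function $P(\partial)\psi-\mu\psi$ is
  non-negative outside $B_1$ and at least $1$ on $B_2\setminus B_1$. By
  the hypothesis and \eqref{eq:test},
  \[
    \int v\,\bigl(P(\partial)\psi-\mu\psi\bigr)\,dx
    \le C\eps\|v\|_{H^m(B_3)}+C\|g\|_{L^2(B_4)} .
  \]
  With \eqref{eq:cacc} we obtain the case $y=0$, $r=1$ of
  \begin{equation}\label{eq:three}
    \|v\|_{L^1(B(y,2r))}\le C_0\bigl(\|v\|_{L^1(B(y,r))}
    +\eps\|v\|_{L^1(B(y,4r))}+E\bigr).
  \end{equation}
  The same estimate holds for every ball $B(y,4r)\subseteq B_4$. Indeed,
  rescaling preserves flatness and replaces $\mu$ and $g$ by $r^{2m}\mu$
  and $r^{2m}g(y+r\,\cdot)$.

  \emph{Step 3.} To remove the term containing $\eps$, put
  $r(y)=(4-|y|)/10$ and
  \[
    I(y)=\|v\|_{L^1(B(y,r(y)))},\qquad
    \Theta=\sup_{y\in B_4}r(y)^KI(y)<\infty ,
  \]
  where $K$ is chosen such that $C_0(20/21)^K\le1/4$. If $|y|<1/2$, then
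  $B(y,r(y))\subseteq B_1$. If $|y|\ge1/2$, let $y'$ be obtained by
  moving $y$ towards the origin by $r(y)/2$. Then
  $r(y')=\frac{21}{20}r(y)$ and $B(y,r(y))\subseteq B(y',2r(y'))$. Every
  $z\in B(y',4r(y'))$ satisfies $r(z)\ge r(y)/2$, so this ball is covered
  by $n_d$ balls $B(z,r(z))$ centred in it, with $n_d$ depending only on
  $d$. Applying \eqref{eq:three} at $y'$ we find
  \[
    r(y)^KI(y)\le\bigl(\tfrac14+C_0n_d2^K\eps\bigr)\Theta+C_0E .
  \]
  For small $\eps$ it follows that
  $\Theta\le\|v\|_{L^1(B_1)}+\Theta/2+C_0E$. Therefore
  $\|v\|_{L^1(B_3)}\le C\Theta\le C(\|v\|_{L^1(B_1)}+E)$. We conclude by
  using \eqref{eq:cacc} rescaled by the factor $3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
  Take $\psi$ from Lemma~\ref{lem:test} with $R=2$ and
  $P(\partial)\psi\ge0$ outside $B_1$. Choose $\Lambda\ge1$, depending
  only on $d,m,M,\nu_0$, such that
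  $P(\partial)\psi+\Lambda\psi\ge\one_{B_1}$. Let $\fb$ be $\eps$-flat
  with $\eps\le\eps_1$, and let $v$ satisfy condition (a) of
  Proposition~\ref{prop:doubling} with $\mu=-\Lambda$ and $g=0$. By
  \eqref{eq:test} and the proposition,
  \[
    \|v^+\|_{L^1(B_1)}-C\|v^-\|_{L^1(B_4)}
    \le\int v\,\bigl(P(\partial)\psi+\Lambda\psi\bigr)\,dx
    \le C\eps\bigl(\|v^+\|_{L^1(B_1)}+\|v^-\|_{L^1(B_4)}\bigr).
  \]
  If $\eps$ is small enough, then $\|v^+\|_{L^1(B_1)}\le
  C\|v^-\|_{L^1(B_4)}$.

  We apply this to the adjoint of $\fa$, rescaled from a ball
  $U=B(x_0,4r)$ with $\overline U\subseteq\Omega$ and $r$ small. Put
  $\lambda=\Lambda r^{-2m}$ and let $\mathcal N$ be the space of real
  weak solutions $v\in H^m(U)$ of $(\lambda+L^*)v=0$ in $U$. Then
  \[
    \int_{B(x_0,r)}v\,dx\le C\int_Uv^-\,dx\qquad(v\in\mathcal N).
  \]
  The right-hand side is sublinear on $L^1(U;\bbR)$. By the Hahn--Banach
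  theorem the left-hand side extends from $\mathcal N$ to a linear
  functional on $L^1(U;\bbR)$ with the same bound. This functional is
  continuous and non-positive on positive functions, so it is represented
  by some $h\in L^\infty(U)$ with $h\le0$. Let
  $f=\one_{B(x_0,r)}-h$, extended by zero. Then $f$ is positive, non-zero
  and orthogonal to $\mathcal N$.

  If $g\in L^2(\Omega;\bbR)$ vanishes on $U$, then the restriction of
  $v=(\lambda+L^*)^{-1}g$ to $U$ lies in $\mathcal N$. Hence
  $\langle(\lambda+L)^{-1}f,g\rangle=\langle f,v\rangle=0$. So
  $(\lambda+L)^{-1}f$ vanishes outside $U$.
\end{proof}

\section{Semigroups of order divisible by four}\label{sec:main}

We can now prove our main result. By Lemma~\ref{lem:tubes} it contains
Theorem~\ref{thm:A}. For $V=H^m_0(\Omega)$ it also applies to every
domain containing a half-infinite cylinder, however rough its boundary.

\begin{theorem}\label{thm:main}
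  Let $m$ be even and let the leading coefficients be continuous at some
  point of $\Omega$. Suppose that, for some $\rho$ and $\kappa$, there
  are arbitrarily long $(\rho,\kappa)$-tubes with a common starting
  point. Then $(T(t))_{t\ge0}$ is not individually eventually positive.
\end{theorem}
\begin{proof}
  Assume that it is. Take $\lambda$ and $f$ from
  Theorem~\ref{thm:source} and put $\varphi=(\lambda+L)^{-1}f$. Choose
  $t_1>0$ with $T(t)f\ge0$ for $t\ge t_1$ and let $w=T(t_1)\varphi$. Then
  $w\ne0$, and
  \[
    e^{-\lambda t}T(t)w=\int_t^\infty e^{-\lambda s}T(t_1+s)f\,ds
    \qquad(t\ge0).
  \]
  The integrand is positive, so $w\ge0$ and $T(t)w\le e^{\lambda t}w$.
  Since $\varphi$ has compact support, Theorem~\ref{thm:super} and
  Lemma~\ref{lem:DG} give
  \[
    e^{-C(1+\ell)}\le\|w\|_{L^2(B(\gamma(\ell),\rho))}\le
    C_ke^{-k\kappa\ell}
  \]
  for every $k\ge1$ and each of the tubes $\gamma$, where $\ell$ is its
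  length. For $k>C/\kappa$ and large $\ell$ this is impossible.
\end{proof}

For self-adjoint operators we can follow a single solution and locate its
negative values.

\begin{theorem}\label{thm:speed}
  Let $m$ be even and let $L$ be self-adjoint with uniformly continuous
  leading coefficients. For all $\rho,\kappa,\omega>0$ there is a $K\ge2$
  with the following property. Let $t\ge1$, let $\gamma$ be a
  $(\rho,\kappa)$-tube of length $Kt$, and let $f$ be a real function
  supported in $B(\gamma(0),\rho)$ with $\|f\|=1$ and
  \begin{equation}\label{eq:decay}
    \langle T(s)f,f\rangle\ge\tfrac12e^{-\omega s}\qquad(s\ge0).
  \end{equation}
  Then for some $s\in[t,Kt]$ the function $T(s)f$ is negative on a subset
  of positive measure of the $2\rho$-neighbourhood $U$ of $\gamma$. The
  number $K$ depends only on $\rho,\kappa,\omega$ and the quantities
  listed in Theorem~\ref{thm:B}(i).
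\end{theorem}
\begin{proof}
  Put $\mu=\omega+1$ and take $\eps_1$ from
  Proposition~\ref{prop:doubling} with $\Lambda=1$. Fix
  $r\le\min\{1,\rho/4\}$ such that $r^{2m}\mu\le1$ and $\fa$, rescaled
  from any ball $B(z,4r)\subseteq\Omega$, is $\eps_1$-flat. Let $2\le
  K_1\le K$ be constants to be chosen and put $t'=K_1t$. Assume that
  $u(s)=T(s)f\ge0$ on $U$ for all $s\in[t,t']$. We set
  \[
    v=\int_t^{t'}e^{\mu s}u(s)\,ds,\qquad g=e^{\mu t}u(t).
  \]
  On $U$ we have $v\ge0$ and $Lv=\mu v+g-e^{\mu t'}u(t')\le\mu v+g$. By
  Proposition~\ref{prop:doubling}(b) there is a $D\ge1$ such that
  \begin{equation}\label{eq:step}
    \|v\|_{L^2(B(z,2r))}\le D\bigl(\|v\|_{L^2(B(z,r))}
    +\|g\|_{L^2(B(z,4r))}\bigr)
  \end{equation}
  for all $z$ within distance $\rho$ of $\gamma$.

  Let $z_0\in B(\gamma(0),\rho)$. Going straight to $\gamma(0)$ and then
  along $\gamma$ in steps of parameter length $r$, we obtain points
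  $z_0,\dots,z_N$ with $|z_{n+1}-z_n|\le r$, $N\ge Kt/r$ and
  $\delta(\gamma(0),z_n)\ge\kappa rn-C$. We use Lemma~\ref{lem:DG} with a
  fixed $k$ for which $e^{k\kappa r}\ge2D$. It gives
  \[
    \|g\|_{L^2(B(z_n,4r))}\le Ce^{C_1t}(2D)^{-n},\qquad
    \|v\|_{L^2(B(z_N,r))}\le Ce^{C_1t'}(2D)^{-N},
  \]
  with $C$ and $C_1$ independent of $t$, $K_1$ and $K$. Since
  $B(z_n,r)\subseteq B(z_{n+1},2r)$, we can iterate \eqref{eq:step} to
  estimate $\|v\|_{L^2(B(z_0,r))}$. A fixed number of such balls covers
  $B(\gamma(0),\rho)$, so
  \[
    \langle v,f\rangle\le C\bigl(e^{C_1t}+e^{C_1K_1t}\,2^{-Kt/r}\bigr).
  \]
  On the other hand \eqref{eq:decay} gives $\langle
  v,f\rangle\ge\frac12\int_t^{t'}e^s\,ds\ge\frac12e^{K_1t-1}$. If
  $2^{K/r}\ge e^{C_1K_1}$, it follows that $e^{(K_1-C_1)t}\le C$. As
  $t\ge1$, this is false if we first choose $K_1$ large and then $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
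  Condition \eqref{eq:decay} holds as soon as the spectral measure of $L$
  associated with $f$ gives mass at least $1/2$ to $[0,\omega]$. Every
  $f$ of norm one has this property for some $\omega$. Hence (ii) follows
  from Theorem~\ref{thm:speed} with $\gamma(s)=se_1$ and $\rho$ large.

  For (i) take $\rho$ and $\kappa$ from Lemma~\ref{lem:tubes}. Given
  $x\in\Omega$, let $0\le f\in C_c^\infty(B(x^*,\rho))$ be a translate of
  a fixed function of norm one. By Chebyshev's inequality
  \eqref{eq:decay} holds for any $\omega\ge2\fa(f,f)$, so $\omega$ can be
  chosen independently of $x$. Theorem~\ref{thm:speed} now shows that
  $\delta(x,y)<K\max\{1,t_0\}$ for all $y\in\Omega$.
\end{proof}

The linear rate cannot be improved.

\begin{example}\label{ex:sharp}
  Let $\ell\ge1$ and $Lu=u''''-u''$ on $(0,\ell)$ with $u'=u'''=0$ at
  both ends. The form domain consists of the $u\in H^2(0,\ell)$ with
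  $u'(0)=u'(\ell)=0$. It is stable under multiplication by smooth
  functions which are constant near the end points. The weight in
  Lemma~\ref{lem:DG} can be chosen of this kind, so
  Theorem~\ref{thm:B}(i) applies. We show that $e^{-tL}\ge0$ for $t\ge
  C\ell$.

  The kernel of $e^{-tL}$ is $q_t(x-y)+q_t(x+y)$, where
  $q_t(x)=\sum_{n\in\bbZ}p_t(x+2n\ell)$ and $p_t$ is the even function
  $p_t(x)=\frac1{2\pi}\int_\bbR e^{ix\xi-t(\xi^2+\xi^4)}\,d\xi$. Shifting
  the contour by $ik$ gives
  \[
    p_t(x)=\frac{e^{-kx+t(k^2-k^4)}}{2\pi}\int_\bbR
    e^{i\xi(x-t(2k-4k^3))}\,e^{-t((1-6k^2)\xi^2+4ik\xi^3+\xi^4)}\,d\xi .
  \]
  For $0\le x\le7t/16$ choose $k\in[0,1/4]$ with $2k-4k^3=x/t$, so that
  $k\le x/t$. As $t\to\infty$, the integral is asymptotic to
  $(\pi/(t(1-6k^2)))^{1/2}$, uniformly in $k$. Hence $p_t(x)\ge
  ct^{-1/2}e^{-x^2/t}$ for large $t$. For $x\ge7t/16$ and $t\ge1$ the
  choice $k=1/4$ gives $|p_t(x)|\le Ce^{-x/10}$. Therefore
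  \[
    q_t\ge ct^{-1/2}e^{-\ell^2/t}-Ce^{-7t/160}>0
  \]
  once $t/\ell$ is large enough.
\end{example}

\section{Semigroups of arbitrary order}\label{sec:all}

In this section $\Omega=\bbR^d$ and $m\ge2$, and we prove
Theorem~\ref{thm:C}. We first note that individual eventual positivity is
almost uniform far from the origin.

\begin{lemma}\label{lem:baire}
  If $(T(t))_{t\ge0}$ is individually eventually positive, then there are
  $t_0>0$ and a compactly supported $0\le h\in L^2(\bbR^d)$ such that
  $T(t)g\ge-\|g\|\,T(t)h$ for all $g\ge0$ and $t\ge t_0$.
\end{lemma}
\begin{proof}
  The closed sets $\{g\ge0\colon T(t)g\ge0\text{ for all }t\ge n\}$ cover
  the positive cone. By Baire's theorem one of them contains all positive
  functions within distance $\eps$ of some $h_0\ge0$. By density we may
  assume that $h_0$ has compact support. Take $h=h_0/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
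  We use a quantitative form of the Beurling--Deny criterion. Fix a real
  $f\in C_c^\infty(\bbR^d)$ with $\|f\|\le1$ and $f(x)=x_1$ near the
  origin. Then $f^+\notin H^m$. Put $z=(I+sL)^{-1}f^+$ and
  $Y^2=\|f^+-z\|^2+s\,\fa(z,z)$. As in \eqref{eq:flux},
  \[
    \langle z,f^-\rangle=\langle z-f^+,f^+-f\rangle
    =-Y^2+s\,\fa(z,f)\le-Y^2+Cs^{1/2}Y .
  \]
  Minimising over $z$ on the Fourier side, we see that
  \[
    \frac{Y^2}s\ge\int\frac{\nu|\xi|^{2m}}{1+s\nu|\xi|^{2m}}
    |\widehat{f^+}(\xi)|^2\,d\xi\to\infty\qquad\text{as }s\downarrow0 .
  \]
  So $\langle(I+sL)^{-1}f^+,f^-\rangle\le-s$ for some $s>0$ which depends
  on $L$ only through $\nu$ and $M$. These constants are unchanged by
  translations and dilations. With
  $f_{R,y}=R^{-d/2}f((\cdot-y)/R)$ and $s_R=sR^{2m}$ we therefore have
  \[
    \frac1{s_R}\int_0^\infty e^{-t/s_R}
    \langle T(t)f_{R,y}^+,f_{R,y}^-\rangle\,dt\le-s
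    \qquad(R>0,\ y\in\bbR^d).
  \]
  Suppose that the semigroup is individually eventually positive. It is
  contractive, and $f_{R,y}^-\to0$ weakly as $|y|\to\infty$. By
  Lemma~\ref{lem:baire} the limit inferior of the left-hand side as
  $|y|\to\infty$ is at least $-t_0/s_R$. For large $R$ this is a
  contradiction.
\end{proof}

For (b) and (c) the leading coefficients are constant, and we write $P$
for the principal symbol. We adapt the idea behind Marcinkiewicz's
theorem: the exponential moments of a positive measure are largest on the
real axis, whereas those of our equation are not. Put
\[
  \sigma=\max_{\xi\in\bbR^d}\bigl(-\repart P(\xi+ie_1)\bigr),\qquad
  W(\xi)=\sigma+\repart P(\xi+ie_1)\ge0 .
\]
Taking $\xi=\cot(\pi/2m)e_1$ and using $m\ge2$, we find
\[
  \sigma\ge\frac{P(e_1)}{\sin^{2m}(\pi/2m)}>P(e_1)=|P(ie_1)| .
\]
Hence $\sigma>0$ and $W(0)>0$. Moreover $(1+|\xi|)^{2m}\le C(1+W(\xi))$.

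For $k\in\bbC$ let $T_k(t)$ be the semigroup associated with the form
\[
  \fa_k(u,v)=\sum_{\alpha,\beta}\int a_{\alpha\beta}\,
  (\partial-ke_1)^\beta u\,(\partial+ke_1)^\alpha\bar v\,dx
\]
on $H^m(\bbR^d)$. It depends holomorphically on $k$ and on the lower
order coefficients \cite[Section~VII.4 and Theorem~IX.2.6]{Kato}. For
compactly supported $f$ we have $T_k(t)f=e^{kx_1}T(t)(e^{-kx_1}f)$. This
is clear for imaginary $k$, and follows for all $k$ by the identity
theorem after pairing with compactly supported functions. From now on
$k\in\bbN$. With $H_k=\{x\colon x_1>k^{2m}\}$ we define
\[
  \Gamma_k(t)=k^{-2m}\log\|T_k(t)\one_{H_k}\| .
\]

\begin{proposition}\label{prop:growth}
  Let the leading coefficients be constant.
  \begin{enumerate}[\upshape (i)]
  \item For $k\ge C$ we have $\|T_k(t)\|\le\exp((\sigma+C/k)k^{2m}t)$.
    This holds also for complex lower order coefficients, with $C$
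    depending only on $P$ and their bounds.
  \item If $(T(t))_{t\ge0}$ is individually eventually positive, then
    $\limsup_{k\to\infty}\Gamma_k(t)<\sigma t$ for all sufficiently large
    $t$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) Put $w_k(u)=\int W(\xi/k)|\hat u(\xi)|^2\,d\xi$. The leading terms
  contribute $k^{2m}(w_k(u)-\sigma\|u\|^2)$ to $\repart\fa_k(u,u)$. The
  others are bounded by $Ck^{-1}\int(k+|\xi|)^{2m}|\hat u|^2$, and hence
  by $Ck^{2m-1}(w_k(u)+\|u\|^2)$. For large $k$ we get
  \begin{equation}\label{eq:range}
    -\repart\fa_k(u,u)\le
    k^{2m}\bigl((\sigma+C/k)\|u\|^2-\tfrac12w_k(u)\bigr),
  \end{equation}
  which implies (i).

  (ii) Let $G(x)=\eps(e^{-|x|^2/2R^2}-e^{-|x|^2/2})$ with $R>1$, so that
  $G\ge0$. The multiplier of convolution with $G$ is
  \[
    \widetilde G(\xi)=\eps(2\pi)^{d/2}
    \bigl(R^de^{-R^2|\xi|^2/2}-e^{-|\xi|^2/2}\bigr).
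  \]
  The compact set $\{W=0\}$ does not contain the origin, so $\widetilde
  G<0$ on it for large $R$. For small $\eps>0$ we then have
  $W\ge4c+\widetilde G$ on $\bbR^d$ with some $c\in(0,\sigma)$. With
  $G_k=k^dG(k\,\cdot)\ge0$ it follows for real $u$ that
  \begin{equation}\label{eq:gap}
    w_k(u)\ge4c\|u\|^2+\langle G_k*u,u\rangle
    \ge4c\|u\|^2-2\|G\|_{L^1}\|u\|\,\|u^-\| .
  \end{equation}

  Take $t_0$ and $h$ from Lemma~\ref{lem:baire} and fix $t>t_0$. Let
  $f\ge0$ have compact support in $H_k$ and norm one, and put
  $u(s)=T_k(s)f$. For $t_0\le s\le t$ we have
  \[
    u(s)\ge-\|e^{-kx_1}f\|\;T_k(s)(e^{kx_1}h),
    \qquad\|e^{-kx_1}f\|\le\exp(-k^{2m+1}).
  \]
  By (i) this gives $\|u(s)^-\|\le1$ for all large $k$, independently of
  $f$. Now \eqref{eq:range}, \eqref{eq:gap} and Young's inequality yield
  \[
    \frac12\frac d{ds}\|u(s)\|^2\le
    k^{2m}\bigl((\sigma-c)\|u(s)\|^2+C\bigr)\qquad(t_0\le s\le t).
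  \]
  We estimate $\|u(t_0)\|$ by (i) and apply Gronwall's lemma. Splitting a
  general $f$ into four positive parts and using density, we arrive at
  $\limsup_k\Gamma_k(t)\le\sigma t-c(t-t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b) and (c)]
  By Proposition~\ref{prop:growth}(ii) it suffices to show that
  $\limsup_k\Gamma_k(t)\ge\sigma t$ for all $t\in\bbN$. Let $p$ be the
  full symbol of $L_0$ and $\sigma_k=\max_\xi(-\repart p(\xi+ike_1))$.
  Then $k^{-2m}\sigma_k\to\sigma$.

  (b) We use the logarithmic convexity method of Agmon and Nirenberg
  \cite{AN}. The generator of $T_k$ has domain $H^{2m}$ and equals
  $\sigma_k-S-iS'-R_k$. Here $S\ge0$ and $S'$ are the Fourier multipliers
  with symbols $\sigma_k+\repart p(\xi+ike_1)$ and
  $\operatorname{Im}p(\xi+ike_1)$, and $R_k=\sum
  b_\alpha(\partial-ke_1)^\alpha$. Since $|\alpha|\le m-1$,
  \begin{equation}\label{eq:Rk}
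    \|R_ku\|^2\le Ck^{-2}\bigl(\langle Su,u\rangle+k^{2m}\|u\|^2\bigr).
  \end{equation}
  The operator $S$ commutes with translations and its spectrum contains
  $0$. So there is an $f\in C_c^\infty(H_k)$ with $\|f\|=1$ and $\langle
  Sf,f\rangle\le1$. Put $u(s)=T_k(s)f\ne0$ and $n(s)=\langle
  Su,u\rangle/\|u\|^2$. As $(S-n)u\perp u$ and $S'$ commutes with $S$,
  \[
    \|u\|^2n'=2\repart\langle u',(S-n)u\rangle
    =-2\|(S-n)u\|^2-2\repart\langle R_ku,(S-n)u\rangle
    \le\tfrac12\|R_ku\|^2 .
  \]
  By \eqref{eq:Rk} we have $n'\le Ck^{-2}(n+k^{2m})$. On $[0,t]$ it
  follows that $n\le C_tk^{2m-2}$ and $\|R_ku\|\le C_tk^{m-1}\|u\|$.
  Hence $(\log\|u\|)'\ge\sigma_k-C_tk^{2m-2}$ there, and
  $\liminf_k\Gamma_k(t)\ge\sigma t$.

  (c) Fix $t\in\bbN$, and for $\tau\in\bbC$ let $F_k(\tau)$ be the
  quantity $\Gamma_k(t)$ formed with $L_0+\tau L_1$. The functions $F_k$
  are subharmonic on $\bbC$. By Proposition~\ref{prop:growth}(i) they are
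  locally uniformly bounded above, and $F=\limsup_kF_k\le\sigma t$. By
  translation invariance $F_k(0)=k^{-2m}\sigma_kt$, so $F(0)=\sigma t$.

  For such a sequence the upper semicontinuous regularisation $F^*$ of
  $F$ is subharmonic and agrees with $F$ outside a Borel polar set
  \cite[Theorem~3.4.3]{Ransford}. Since $F^*$ attains its maximum $\sigma
  t$ at the origin, it is constant. Thus $F=\sigma t$ outside a Borel
  polar set, and the union of these sets over $t\in\bbN$ is polar.
\end{proof}

\section{Applications}\label{sec:appl}

We give one example in which the spectrum is as favourable as it can be
and one which shows the role of the bounds on the coefficients. We then
turn to manifolds.

\paragraph*{A positive ground state and a spectral gap}
The operator $H=-d^2/dx^2+1-2\cosh^{-2}x$ on $L^2(\bbR)$ has spectrum
$\{0\}\cup[1,\infty)$, and its kernel is spanned by $1/\cosh x$. The same
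holds for $L=H^2$, whose form $\langle Hu,Hv\rangle$ is of type
\eqref{eq:form}. So the spectral bound of $-L$ is a dominant simple pole
with a strongly positive spectral projection, and the semigroup is
uniformly asymptotically positive by \cite[Theorem~9.4]{DGK2}.
Nevertheless, by Theorem~\ref{thm:B}(ii) no non-zero compactly supported
initial value has an eventually positive orbit. That the smoothing
condition in \cite[Theorem~5.2]{DGK2} cannot be dropped was shown in
\cite[Example~5.4]{DGK2} by means of a reflection operator. We see that
it is needed even for ordinary differential operators with analytic
coefficients.

\paragraph*{Unbounded coefficients}
Let $H=-\Delta+|x|^4$ on $\bbR^d$, with eigenvalues
$\lambda_1<\lambda_2\le\dots$ and real orthonormal eigenfunctions
$\varphi_n$, where $\varphi_1>0$. This operator is intrinsically
ultracontractive \cite{DS}, so $|\varphi_n|\le Ce^{\lambda_n}\varphi_1$.
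The kernel of $e^{-tH^2}$ is therefore at least
\[
  e^{-t\lambda_1^2}\varphi_1(x)\varphi_1(y)
  \Bigl(1-C^2\sum_{n\ge2}e^{2\lambda_n-t(\lambda_n^2-\lambda_1^2)}\Bigr),
\]
which is positive for large $t$. Hence Theorem~\ref{thm:A} fails if the
lower order coefficients may be unbounded.

\paragraph*{The bi-Laplacian on Riemannian manifolds}
Here eventual positivity can be characterised completely.

\begin{theorem}\label{thm:manifold}
  Let $X$ be a complete connected Riemannian manifold without boundary
  whose Ricci curvature is bounded below, and let $\Delta$ be its
  Laplace--Beltrami operator on $L^2(X)$. Then the following assertions
  are equivalent:
  \begin{enumerate}[\upshape (i)]
  \item $X$ is compact.
  \item $(e^{-t\Delta^2})_{t\ge0}$ is uniformly eventually positive.
  \item $(e^{-t\Delta^2})_{t\ge0}$ is individually eventually positive.
  \end{enumerate}
\end{theorem}
\begin{proof}
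  ``(i) $\Rightarrow$ (ii)'' By the eigenfunction expansion the kernel
  converges uniformly to $1/|X|$ as $t\to\infty$. The implication
  ``(ii) $\Rightarrow$ (iii)'' is trivial.

  ``(iii) $\Rightarrow$ (i)'' Let $L=\Delta^2+1$, with form
  $\fa(u,v)=\langle\Delta u,\Delta v\rangle+\langle u,v\rangle$ on
  $D(\Delta)$. Suppose that $X$ is not compact. Then it contains a
  geodesic ray. We check the three ingredients of the proof of
  Theorem~\ref{thm:main}, with initial segments of the ray as tubes.

  First, Section~\ref{sec:super} carries over to geodesic balls $B$ of
  radius $1$. Besides the inequality $\|\nabla z\|^2\le\fa(z,z)$, it uses
  only the following facts, all with constants independent of the centre.
  There are cut-off functions $\eta$ for $B\subseteq2B$ with
  $|\Delta\eta|\le C$ \cite[Theorem~6.33]{CC}. The inequality
  $\int_B|\zeta-\zeta_B|\le C\int_B|\nabla\zeta|$ holds by \cite{Buser};
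  see \cite[Section~5.6]{SC}. Intersecting balls with radii in $[1/2,2]$
  have comparable volumes by the Bishop--Gromov theorem. The last fact
  gives $\fa(\eta,\eta)\le C|B|$ and provides the constant $\theta$ in
  the chaining argument. It also shows that the volumes of unit balls
  decay at most exponentially along the ray.

  Second, let $\varphi=(r^2-|x|^2)_+^5$ in a coordinate chart, with $r$
  small. Then $\varphi\in C_c^4(X)\subseteq D(L)$, and for $|x|<r$
  \[
    \Delta^2\varphi=120\,(r^2-|x|^2)\,\bigl|\nabla|x|^2\bigr|^4
    +O\bigl((r^2-|x|^2)^2\bigr).
  \]
  This is positive near $|x|=r$. So $f=(\lambda+L)\varphi\ge0$ for large
  $\lambda$, which is the conclusion of Theorem~\ref{thm:source}.

  Third, $e^{-t\Delta^2}=\int_\bbR p_t(s)\cos(s\sqrt{-\Delta})\,ds$,
  where $p_t$ is the kernel of $e^{-t\,d^4/ds^4}$ on $\bbR$. It satisfies
  $\int|p_t(s)|e^{k|s|}\,ds<\infty$ for every $k$. Waves propagate with
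  unit speed \cite{CGT}, so the $L^2$-norm of $e^{-tL}\varphi$ at
  distance more than $R$ from $\supp\varphi$ is $O(e^{-kR})$ for every
  $k$. We obtain the same contradiction as in Theorem~\ref{thm:main}.
\end{proof}

\section{Open problems}\label{sec:open}

Two restrictions in Theorem~\ref{thm:A} come from our method, and we do
not know whether they are necessary.

(a) For odd $m$, Theorem~\ref{thm:C} leaves open the case in which
variable leading coefficients are combined with lower order terms, and it
allows for exceptional coupling constants.
\begin{quote}
  \slshape Is there a uniformly elliptic operator of order six on
  $\bbR^d$ with bounded coefficients whose semigroup is eventually
  positive?
\end{quote}

(b) The proof of Theorem~\ref{thm:source} needs one ball on which the
leading coefficients have small oscillation.
\begin{quote}
  \slshape Does Theorem~\ref{thm:A} hold for all bounded measurable
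  leading coefficients?
\end{quote}

\end{document}
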